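\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\tr}{tr}

\title{Splitting and Halving for $\ell_p$ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong coreset for $\ell_p$ subspace approximation is a reweighted subset of the rows of a matrix
$A\in\R^{n\times d}$ that preserves the cost of every subspace of dimension at most $k$ up to a factor
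$1\pm\eps$. Woodruff and Yasuda constructed such coresets with $\tilde O(k\eps^{-4/p})$ rows for $p<2$ and
$\tilde O(k^{p/2}\eps^{-p})$ rows for $p>2$, in time $\tilde O(\nnz(A)+d^\omega)$. Lin, Mirrokni and Woodruff
built on that theorem to lower the dependence on $\eps$ to $\eps^{-2}$.

We give a short, self-contained proof of the bound $\tilde O(k^{\max\{1,p/2\}}\eps^{-2})$, with the same running
time. It is simpler than the earlier proofs in two respects:
\begin{itemize}
\item One algorithm and one analysis cover all $1\le p<\infty$. The algorithm splits rows of large ridge leverage
score in two, discards a random half of the rows that were never split, and repeats.
\item The analysis needs no Lewis weights, bicriteria solutions, sensitivity bounds or Dvoretzky's theorem, and it
cites no $\ell_p$ sampling theorem. The size bound is derived from Khintchine's inequality and linear algebra.
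\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{The $\ell_p$ subspace approximation problem}

Let $a_1,\dots,a_n\in\R^d$ be the rows of a matrix $A$, and fix $1\le p<\infty$. The cost of fitting these points
by a linear subspace $F$, with orthogonal projection $P_F$, is
\[
  \cost_A(F):=\sum_{i=1}^n\dist(a_i,F)^p=\norm{A(I-P_F)}_{p,2}^p .
\]
The \emph{$\ell_p$ subspace approximation problem} is to minimize this cost over the family $\mathcal F_k$ of
subspaces of dimension at most $k$. For $p=2$ the singular value decomposition solves it. For other $p$ it is
NP-hard (see \cite{CW15} and its references), so algorithms usually begin by shrinking the input.

\subsection{Strong coresets}

\begin{Definition}[Strong coreset]\label{def:coreset}
A diagonal matrix $S\in\R^{n\times n}$ is a \emph{$(1\pm\eps)$ strong coreset} for $A$ if
$\cost_{SA}(F)=(1\pm\eps)\cost_A(F)$ for all $F\in\mathcal F_k$. Its \emph{size} is $\nnz(S)$.
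\end{Definition}

\subsubsection{Prior work}

Sohler and Woodruff \cite{SW18} obtained a size independent of $n$ and $d$ by appending a coordinate to each
point. Huang and Vishnoi \cite{HV20} did so with a true subset of the rows, at the price of $\mathrm{poly}(k)$
factors. Woodruff and Yasuda \cite[Theorems 1.3 and 1.4]{WY25} were the first to reach the nearly optimal dependence
on $k$ with a true subset. They showed that, with probability $1-\delta$ and in time $\tilde O(\nnz(A)+d^\omega)$,
one can construct a strong coreset of size
\begin{equation}\label{eq:wy}
  \frac{k}{\eps^{4/p}}\Bigl(\log\frac{k}{\eps\delta}\Bigr)^{O(1)}\quad(1\le p<2),
  \qquad\qquad
  \frac{k^{p/2}}{\eps^{p}}\Bigl(\log\frac{k}{\eps\delta}\Bigr)^{O(p^2)}\quad(p>2).
\end{equation}
Their proof develops an affine $\ell_p$ embedding theorem on top of earlier Gaussian process estimates, and lifts it
to matrices by Dvoretzky's theorem. It then controls the additive error with a bicriteria solution when $p<2$, and
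with many random embeddings and a net of low rank matrices when $p>2$.

Lin, Mirrokni and Woodruff \cite{LMW26} improved both sizes to $\tilde O(k^{\max\{1,p/2\}}\eps^{-2})$. For $p>2$
they keep the one-round sampling theorem of \cite{WY25} and count the surviving rows more carefully. For $p<2$ they
combine a bicriteria solution, Lewis weights, four scalar empirical processes and vector contraction. In both cases
they use \eqref{eq:wy} as a preprocessing step. Thus the known proofs treat the two ranges of $p$ separately, and
the later one depends on the earlier one.

\begin{Question}\label{q:simple}
Do these bounds follow from a single elementary argument that works for every $p$?
\end{Question}

\subsection{Our contributions}

We answer Question~\ref{q:simple} affirmatively. Throughout, $\gamma:=\max\{1,p/2\}$, and $C_p$ denotes a constant
that depends only on $p$ and may change from line to line.

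\begin{Theorem}\label{thm:main}
Let $1\le p<\infty$, $k\ge1$, $\eps,\delta\in(0,1)$ and $A\in\R^{n\times d}$. There is an algorithm that runs in time
$\tilde O(\nnz(A)+d^\omega)$ and, with probability at least $1-\delta$, outputs a $(1\pm\eps)$ strong coreset $S$
with
\[
  \nnz(S)\le C_p\,\frac{k^{\gamma}}{\eps^2}\Bigl(\log\frac{2k}{\eps\delta}\Bigr)^{p+4}.
\]
\end{Theorem}

Since $2\le\max\{4/p,p\}$, this contains both bounds in \eqref{eq:wy}. (The constants in the proof are
$(2p)^{O(p)}$.) It also recovers the bounds of \cite{LMW26}; see Table~\ref{tab:prior}. Our contribution is the
proof, as the order of the bound is already known. Time is counted in arithmetic operations on real numbers, and
in running times $\tilde O$ hides factors polylogarithmic in $nd/\delta$. We do not treat the online variant that
\cite{WY25} derive as a corollary.

\begin{table}[ht]
\centering
\caption{Row subset coresets with nearly optimal dependence on $k$, up to logarithmic factors.}
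\label{tab:prior}
\smallskip
\begin{tabular}{llll}
\toprule
 & Range & Size & Main tools\\
\midrule
\cite{WY25} & $p<2$ & $k\eps^{-4/p}$ & affine embeddings, Dvoretzky, bicriteria solution\\
\cite{WY25} & $p>2$ & $k^{p/2}\eps^{-p}$ & affine embeddings, Dvoretzky, net of matrices\\
\cite{LMW26} & $p<2$ & $k\eps^{-2}$ & \cite{WY25}, Lewis weights, vector contraction\\
\cite{LMW26} & $p>2$ & $k^{p/2}\eps^{-2}$ & \cite{WY25}, sharper row count\\
This work & $p\ge1$ & $k^{\gamma}\eps^{-2}$ & row splitting, a trace inequality, one chaining\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

We remove a quarter of the rows at a time. Give random signs $\sigma_i$ to a set $U$ containing at least half of the
rows, delete the negative rows, and double the weight of the positive ones. The cost of $F$ changes by exactly
$\sum_{i\in U}\sigma_i\dist(a_i,F)^p$. We will find a set $U$ for which this is at most
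$\tilde O(\sqrt{k^\gamma/n})\cost_A(F)$ for every $F$. These errors grow geometrically as $n$ falls, so only the last
rounds matter, and the original $n$ drops out of the bound.

\subsubsection{Idea 1: flattening the scores by splitting}

Call a matrix with $m$ rows \emph{flat} if all its ridge leverage scores are $O(k/m)$. Replacing a row $b$ by two
copies of $b/2$ increases no cost. At a fixed Gram matrix it divides the score of that row by four, while any number
of simultaneous splits shrinks the Gram matrix by a factor of at most two. So splitting the rows with the largest
scores halves our bound on the maximum score. After $O(\log n)$ passes the matrix is flat and half of the original
rows are untouched. These rows form $U$.

\subsubsection{Idea 2: a flat matrix has a small ridge}

Ridge leverage scores come with an error term involving the ridge parameter $\lambda$. Comparing this term with the
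$\ell_p$ cost is where the two ranges of $p$ part ways in \cite{WY25}. For a flat matrix, one trace inequality
bounds $\sqrt{k\lambda/m}$ by the \emph{average distance} of the rows to any $F\in\mathcal F_k$
(Lemma~\ref{lem:ridge}). This is a bound for $p=1$, and so it implies the bound for every $p$.

\subsubsection{Idea 3: a smoothed projection in place of the optimal subspace}

For a Gaussian vector $g$, the mean of $|\langle b,(I-P_F)g\rangle|^p$ is proportional to $\dist(b,F)^p$. This makes
the problem scalar, but the vector $(I-P_F)g$ has length about $\sqrt d$. For the flat matrix $B$ we put
$Q=(B^\top B+\lambda I)^{-1}B^\top B$ and write
\[
  (I-P_F)g=(Q-P_F)g+(I-Q)g .
\]
The first term has length $O(\sqrt k)$. The second does not depend on $F$, and has small inner product with every row.
What remains is a scalar signed sum, which we bound by a direct chaining argument (Lemma~\ref{lem:chain}).

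\subsubsection{Sources of the techniques}

Ridge leverage scores are due to \cite{AM15,CMM17}. From \cite{WY25} we take their use in this problem and the
decomposition into a low rank part and a fixed part; that paper uses the optimal projection where we use $Q$. Passing
to scalars through Gaussians appears in \cite{SW18,WY25}. Splitting followed by repeated random halving is a
classical way to embed subspaces of $L_p$ \cite{Tal90,Tal95,LT91}, where the splitting is guided by Lewis weights. Our
splitting rule can be seen as a monotone, dyadic relative of the $\ell_1$ Lewis weight iteration of \cite{CP15} and
of the reweighting in \cite{CLM15}. Lemma~\ref{lem:chain} adapts the chaining arguments of \cite{BLM89,LT91} to a
ridge term, and its nets come from the perceptron mistake bound, as in \cite{Zha02}. To our knowledge, the new
ingredients are the splitting rule for ridge scores, Lemma~\ref{lem:ridge}, and this use of $Q$.

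\subsection{Open directions}

For $p>2$, Theorem~\ref{thm:main} leaves the gap to the lower bound $\tilde\Omega(k^{p/2}\eps^{-1}+k\eps^{-2})$
discussed in \cite{WY25,LMW26}. For $p\le2$, Dai and Kosov \cite{DK26} recently obtained a sharp form of
Lemma~\ref{lem:chain} in the case with no ridge term, using polynomial lifting.

\begin{Question}
For $p\le2$ and constant $\delta$, are there strong coresets of size $O(\eps^{-2}k\log(2k/\eps))$?
\end{Question}

\section{Preliminaries}

For $y\in\R^m$ we use the normalized norms $\norm{y}_{L_p}:=(\frac1m\sum_i|y_i|^p)^{1/p}$, which increase with $p$
and are at most $\norm y_\infty$. For a random variable $X$ we write $[X]_q:=(\E|X|^q)^{1/q}$. The pseudoinverse of
$M$ is $M^-$, and logarithms are natural.

\subsection{Facts about signs and Gaussians}

Let $q\ge2$. Khintchine's inequality states that a linear combination $X$ of independent random signs, or of
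independent standard Gaussians, satisfies $[X]_q\le\sqrt q\,[X]_2$. We need two consequences. If $X_1,\dots,X_N$ are
$N\ge2$ such combinations with $[X_j]_2\le v$, and if $g\sim\mathcal N(0,I)$ and $Y$ is a matrix, then
\begin{equation}\label{eq:moments}
  \bigl[\max_j|X_j|\bigr]_q\le4v\sqrt{q\log N},
  \qquad\qquad
  \bigl[\norm{Yg}_2\bigr]_q\le\sqrt q\,\norm Y_F .
\end{equation}
For the first, put $q'=\max\{q,\log N\}$ and bound the left side by $(\sum_j\E|X_j|^{q'})^{1/q'}\le ev\sqrt{q'}$.
For the second, apply the triangle inequality for $[\,\cdot\,]_{q/2}$ to $\sum_j(Yg)_j^2$.

\subsection{Properties of ridge leverage scores}

\begin{Definition}[Ridge leverage scores at rank $4k$ \cite{CMM17}]
Let $B\in\R^{m\times d}$ have rows $b_i$, and let $\mu_1\ge\dots\ge\mu_d\ge0$ be the eigenvalues of $G:=B^\top B$. Set
\[
  \lambda:=\frac1{4k}\sum_{j>4k}\mu_j,\qquad M:=G+\lambda I,\qquad Q:=M^-G,\qquad \tau_i:=b_i^\top M^-b_i .
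\]
We call $\tau_i$ the \emph{score} of row $i$. The matrix $B$ is \emph{flat} if $\tau_i\le400k/m$ for all $i$.
\end{Definition}

Equivalently, $\tau_i$ is the least $\tau\ge0$ such that
\begin{equation}\label{eq:var}
  \langle b_i,x\rangle^2\le\tau\,x^\top Mx=\tau\bigl(\norm{Bx}_2^2+\lambda\norm x_2^2\bigr)
  \qquad\text{for all }x\in\R^d .
\end{equation}
In particular $\tau_i\le1$. The matrix $Q$ is symmetric, with eigenvalues $\mu_j/(\mu_j+\lambda)\in[0,1]$, where
$0/0=0$.

\begin{Lemma}\label{lem:trace}
We have $\sum_i\tau_i=\tr Q\le8k$. If $\lambda>0$, then $\tr Q\ge2k$.
\end{Lemma}
\begin{proof}
The equality holds because $G=\sum_ib_ib_i^\top$. If $\lambda=0$, then $\tr Q=\operatorname{rank}B\le4k$. Suppose
$\lambda>0$. The first $4k$ eigenvalues of $Q$ sum to at most $4k$, and the others to at most
$\sum_{j>4k}\mu_j/\lambda=4k$. If $\mu_{4k}\ge\lambda$, the first $4k$ are each at least $1/2$. Otherwise the others
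sum to at least $\sum_{j>4k}\mu_j/(2\lambda)=2k$.
\end{proof}

The next lemma is the only link we need between the ridge parameter and the cost.

\begin{Lemma}[A flat matrix has a small ridge]\label{lem:ridge}
Let $B\in\R^{m\times d}$ be flat and let $\rho:=\sqrt{k\lambda/m}$. For every $i$ and every $F\in\mathcal F_k$,
\[
  \norm{(I-Q)b_i}_2\le20\rho
  \qquad\text{and}\qquad
  \rho\le\frac{20}m\sum_{j=1}^m\dist(b_j,F).
\]
\end{Lemma}
\begin{proof}
If $\lambda=0$, then $Q$ projects onto the row space and both claims are trivial. Otherwise $M\succeq\lambda I$ gives
$\norm{M^{-1}b_i}_2^2\le\tau_i/\lambda\le(20\rho/\lambda)^2$. The first claim follows since $I-Q=\lambda M^{-1}$. For
the second, $\tr Q\ge2k$ and $\tr(QP_F)\le k$, so
\[
  k\le\tr\bigl(Q(I-P_F)\bigr)=\sum_j\bigl\langle(I-P_F)b_j,\,M^{-1}b_j\bigr\rangle
  \le\frac{20\rho}{\lambda}\sum_j\dist(b_j,F).
\]
Now substitute $k\lambda=m\rho^2$.
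\end{proof}

\subsection{Flattening}

By \emph{estimating the scores} we mean computing numbers $\tilde\tau_i\in[\tau_i,2\tau_i]$. This is a routine use of
$\ell_2$ sketching, which we spell out in Appendix~\ref{sec:scores}.

\begin{Lemma}[Flattening by splitting]\label{lem:split}
Let $A$ have $n\ge128k$ rows. By estimating scores $O(\log n)$ times, we can find a flat matrix $B$ with
$m\in[n,3n/2]$ rows and a set $U$ of at least $n/2$ rows of $A$ that are also rows of $B$, such that
$\cost_B(F)\le\cost_A(F)$ for every $F$.
\end{Lemma}
\begin{proof}
To \emph{split} a row $b$ is to replace it by two copies of $b/2$. Since $2\cdot2^{-p}\le1$, this increases no cost.
Let $\alpha\le1$ be the power of two in $[128k/n,256k/n)$, and start from $B=A$. For
$\theta=1,\frac12,\frac14,\dots,2\alpha$ in turn, estimate the scores of $B$ and split every row with
$\tilde\tau_i>\theta/4$.

We claim that if all scores are at most $\theta$ before pass $\theta$, then all are at most $\theta/2$ after it. A
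split changes the term $bb^\top$ of $G$ to $bb^\top/2$, so the new Gram matrix satisfies $G'\succeq G/2$. By
monotonicity of eigenvalues $\lambda'\ge\lambda/2$, and hence $M'\succeq M/2$. By \eqref{eq:var}, a row that was not
split now has score at most $2\cdot\theta/4$, and each half of a split row has score at most
$2\cdot\frac14\cdot\theta$. This proves the claim. All scores start at most $1$, so they end at most $\alpha$.

A row split in pass $\theta$ has score above $\theta/8$, so by Lemma~\ref{lem:trace} that pass makes at most
$64k/\theta$ splits. The total is at most $64k/\alpha\le n/2$. Hence $m\le3n/2$, and the set $U$ of rows never split
has size at least $n/2$. Finally, $\alpha<256k/n\le400k/m$.
\end{proof}

\section{Main sampling theorems}

In Sections~\ref{sec:vectors} and~\ref{sec:one-round} we fix $m\ge2$, a set $U\subseteq[m]$, and independent random
signs $(\sigma_i)_{i\in U}$. For $y\in\R^m$ let
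\[
  \Phi(y):=\frac1m\sum_{i\in U}\sigma_i|y_i|^p .
\]

\subsection{Signed sums over a flat space of vectors}\label{sec:vectors}

We begin with a scalar bound. The auxiliary vector $z$ will carry the ridge term.

\begin{Lemma}\label{lem:chain}
Let $W$ be a linear space of pairs $w=(y,z)\in\R^m\times\R^{d'}$, with the Euclidean norm
$\norm w^2:=\norm y_{L_2}^2+\norm z_2^2$. Suppose that $\norm y_\infty^2\le\kappa\norm w^2$ for all $w\in W$, where
$\kappa\ge1$. Let $T:=\{w\in W:\norm y_{L_p}\le1,\ \norm z_2\le1\}$. Then for every $q\ge2$,
\[
  \Bigl[\,\sup_{w\in T}|\Phi(y)|\,\Bigr]_q\le C_p\sqrt{\frac{q\,\kappa^\gamma\log^3m}{m}} .
\]
\end{Lemma}
\begin{proof}
\emph{Step 1: nearby points.} Let $H(t):=\max\{1,t^{2-p}\}$ if $p<2$, and $H(t):=1$ if $p\ge2$. We claim that for
$w,w'\in T$ with $\norm{y-y'}_\infty\le t$,
\begin{equation}\label{eq:near}
  \norm{w-w'}^2\le8H(t)
  \qquad\text{and}\qquad
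  \bigl\lVert|y|^p-|y'|^p\bigr\rVert_{L_2}^2\le C_p\,\kappa^{\gamma-1}\frac{t^2}{H(t)},
\end{equation}
where powers are taken entrywise. For the first bound, $\norm{z-z'}_2^2\le4$, while $\norm{y-y'}_{L_2}^2$ is at most
$4$ if $p\ge2$ and at most $t^{2-p}\norm{y-y'}_{L_p}^p\le4t^{2-p}$ if $p<2$. For the second, let $h_i=|y_i|+|y_i'|$,
so that $\norm h_{L_p}\le2$. The mean value theorem gives
\[
  \bigl(|y_i|^p-|y_i'|^p\bigr)^2\le p^2\min\{t,h_i\}^2\,h_i^{2p-2}.
\]
If $p\ge2$, then $\norm w^2,\norm{w'}^2\le2$, so $h_i^2\le8\kappa$ and the right side is at most
$p^2t^2(8\kappa)^{p/2-1}h_i^p$. If $p<2$, it is at most both $p^2t^2(1+h_i^p)$ and $p^2t^ph_i^p$, and
$\min\{t^2,t^p\}=t^2/H(t)$. Averaging over $i$ proves \eqref{eq:near}.

\emph{Step 2: partitions.} Let $t_j=2m\cdot2^{-j}$. We build successively finer partitions of $T$ such that
$\norm{y-y'}_\infty\le t_j$ within each cell of level $j$. Level $0$ has the single cell $T$, since
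$\norm y_\infty\le m^{1/p}\le m$ on $T$. Each cell gets a representative belonging to it. The representative of $T$ is
$0$, and a cell equal to its parent keeps the parent's representative.

By hypothesis, the functional $w\mapsto y_i$ on $W$ equals $\langle v_i,w\rangle$ for some $v_i\in W$ with
$\norm{v_i}^2\le\kappa$. Take a point $w$ in a cell of level $j$ with representative $w_0$, and put $u=t_j/4$.
Starting from $\Delta=w-w_0$, repeat the following step while possible: take the first $i$ with
$|\langle v_i,\Delta\rangle|>u$, let $s$ be the sign of $\langle v_i,\Delta\rangle$, and subtract $s(u/\kappa)v_i$
from $\Delta$. Each step lowers $\norm\Delta^2$ by at least $2u^2/\kappa-u^2/\kappa=u^2/\kappa$. By \eqref{eq:near},
the process stops after at most
\[
  \ell_j:=128\,\kappa H(t_j)/t_j^2
\]
steps. Group the points of the cell by their sequence of pairs $(i,s)$. There are at most $(2m+1)^{\ell_j}$ groups.
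Points in one group have the same vector subtracted from them, so they satisfy
$\norm{y-y'}_\infty\le2u=t_{j+1}$. These groups are the cells of level $j+1$. Since $H(2t)\le2H(t)$, we have
$\ell_{j-1}\le\ell_j/2$. So the number $N_{j+1}$ of cells of level $j+1$ satisfies
\begin{equation}\label{eq:count}
  \log N_{j+1}\le(\ell_0+\dots+\ell_j)\log(2m+1)\le2\ell_j\log(2m+1).
\end{equation}

\emph{Step 3: chaining.} Let $J=\lceil\log_2(2m^2)\rceil$, so that $t_J\le1/m$. For $w\in T$, let $y^{(j)}$ be the
first component of the representative of its cell of level $j$. As $y^{(0)}=0$,
\[
  \Phi(y)=\sum_{j=0}^{J-1}\bigl(\Phi(y^{(j+1)})-\Phi(y^{(j)})\bigr)+\bigl(\Phi(y)-\Phi(y^{(J)})\bigr).
\]
The last term is at most $C_p\sqrt{\kappa^{\gamma-1}}/m$ in absolute value, by \eqref{eq:near} and Cauchy--Schwarz. If
$N_{j+1}=1$, the $j$th term of the sum is zero. Otherwise, as $w$ varies, it ranges over $N_{j+1}$ linear combinations
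of the signs. Each has variance at most $C_p\kappa^{\gamma-1}t_j^2/(mH(t_j))$ by \eqref{eq:near}, because both
representatives lie in one cell of level $j$. By \eqref{eq:moments} and \eqref{eq:count}, the largest of their
absolute values has $[\,\cdot\,]_q$ norm at most
\[
  C_p\sqrt{\frac{\kappa^{\gamma-1}t_j^2}{mH(t_j)}}\cdot\sqrt{\frac{q\,\kappa H(t_j)\log m}{t_j^2}}
  =C_p\sqrt{\frac{q\,\kappa^\gamma\log m}{m}} .
\]
Summing over the $J=O(\log m)$ levels finishes the proof.
\end{proof}

\subsection{One round of sampling}\label{sec:one-round}

We now pass from vectors to subspaces.

\begin{Theorem}\label{thm:one-round}
Let $B\in\R^{m\times d}$ be flat and let $q\ge2$. With probability at least $1-e^{-q}$, every $F\in\mathcal F_k$
satisfies
\[
  \Bigl|\sum_{i\in U}\sigma_i\dist(b_i,F)^p\Bigr|
  \le C_p\sqrt{\frac{q\,k^\gamma\log^{p+3}m}{m}}\;\cost_B(F).
\]
\end{Theorem}
\begin{proof}
Let $g\sim\mathcal N(0,I_d)$ be independent of the signs, and let $\xi=B(I-Q)g$. Let $W_g$ be the linear space of
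pairs
\[
  y=Bx+s\xi,\qquad z=\bigl(\sqrt{\lambda/m}\;x,\ s\norm\xi_\infty\bigr),\qquad\quad x\in\R^d,\ s\in\R .
\]
This space does not depend on any subspace $F$. Flatness and \eqref{eq:var} give
$\norm{Bx}_\infty\le20\sqrt k\,(\norm{Bx}_{L_2}+\norm z_2)$. Since
$\norm{s\xi}_{L_2}\le\norm{s\xi}_\infty\le\norm z_2$, it follows that
\[
  \norm y_\infty\le20\sqrt k\,\bigl(\norm y_{L_2}+2\norm z_2\bigr)+\norm z_2 .
\]
So for every $g$, Lemma~\ref{lem:chain} applies to $W_g$ with $\kappa=4000k$. Let $\Lambda_g$ be the supremum in that
lemma. By homogeneity,
\begin{equation}\label{eq:hom}
  |\Phi(y)|\le\Lambda_g\max\{\norm y_{L_p},\norm z_2\}^p\qquad\text{for all }(y,z)\in W_g .
\end{equation}

Now fix the signs and any $F\in\mathcal F_k$, and put $r=(\cost_B(F)/m)^{1/p}$. Choose $x=(Q-P_F)g$ and $s=1$. Then
$y=B(I-P_F)g$, so $y_i$ is a centered Gaussian with standard deviation $\dist(b_i,F)$. With
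$c_p=\E|\mathcal N(0,1)|^p$, inequality \eqref{eq:hom} and Cauchy--Schwarz give
\begin{equation}\label{eq:cs}
  \frac{c_p}m\Bigl|\sum_{i\in U}\sigma_i\dist(b_i,F)^p\Bigr|=|\E_g\Phi(y)|
  \le\bigl(\E_g\Lambda_g^2\bigr)^{1/2}\bigl(\E_g\norm y_{L_p}^{2p}+\E_g\norm z_2^{2p}\bigr)^{1/2}.
\end{equation}
We bound the last factor, with all moments taken over $g$. By the triangle inequality,
\[
  \bigl[\norm y_{L_p}^p\bigr]_2\le\frac1m\sum_i\bigl[|y_i|^p\bigr]_2\le C_p\,r^p .
\]
Next, $\norm{Q-P_F}_F\le\sqrt{\tr Q}+\sqrt k\le4\sqrt k$, and each $\xi_i$ is a centered Gaussian with standard
deviation at most $20\rho$ by Lemma~\ref{lem:ridge}. The two bounds in \eqref{eq:moments} therefore give
\[
  \bigl[\norm z_2\bigr]_{2p}\le\sqrt{\lambda/m}\,\bigl[\norm x_2\bigr]_{2p}+\bigl[\norm\xi_\infty\bigr]_{2p}
  \le C_p\,\rho\sqrt{\log m}.
\]
By Lemma~\ref{lem:ridge} and the power mean inequality, $\rho\le20r$. Substituting into \eqref{eq:cs},
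\[
  \Bigl|\sum_{i\in U}\sigma_i\dist(b_i,F)^p\Bigr|\le C_p(\log m)^{p/2}\,Z\cdot\cost_B(F),
  \qquad Z:=\bigl(\E_g\Lambda_g^2\bigr)^{1/2}.
\]
This holds for all $F$ at once, and $Z$ depends only on the signs. By Jensen's inequality and Lemma~\ref{lem:chain},
\[
  [Z]_q\le\bigl(\E_g\E_\sigma\Lambda_g^q\bigr)^{1/q}\le C_p\sqrt{q\,k^\gamma\log^3m/m}.
\]
By Markov's inequality, $Z\le e\,[Z]_q$ with probability at least $1-e^{-q}$.
\end{proof}

\subsection{Repeated halving}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=C'k^\gamma\eps^{-2}\log^{p+4}(2k/\eps\delta)$, where $C'$ is a large constant depending only on $p$. In
particular $N\ge128k$. Delete all zero rows. Then, while the current matrix $A$ has $n>N$ rows, do the following.
\begin{enumerate}
\item Compute $B$ and $U$ by Lemma~\ref{lem:split}.
\item Draw random signs $(\sigma_i)_{i\in U}$. If more than half are positive, negate all of them.
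\item In $A$, delete the rows of $U$ with sign $-1$, and multiply the rows of $U$ with sign $+1$ by $2^{1/p}$.
\end{enumerate}
The output consists of at most $N$ rescaled input rows, so it defines a diagonal $S$ with $\nnz(S)\le N$.

\emph{Running time.} Each round deletes at least $|U|/2\ge n/4$ rows. (If a faulty estimate gives $|U|<n/2$, we
abort.) With $n_0$ input rows, we thus estimate scores $O(\log^2n_0)$ times. Within Lemma~\ref{lem:split}, we store the
$m_i$ identical pieces $a_i/m_i$ of a row $a_i$ as the single row $a_i/\sqrt{m_i}$. This leaves $G$ unchanged, and the
stored row has $m_i$ times the score of a piece. The pieces share one estimate, so they are always split together.
Hence the number of nonzero entries never grows. By Lemma~\ref{lem:scores}, the total time is
$\tilde O(\nnz(A)+d^\omega)$, and we can make all estimates correct with probability at least $1-\delta/2$.

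\emph{Error of one round.} A round changes the cost of $F$ by $\sum_{i\in U}\sigma_i\dist(a_i,F)^p$, and the negation
in step 2 does not affect the absolute value of this sum. The rows in $U$ are rows of $B$, and $\cost_B\le\cost_A$.
Apply Theorem~\ref{thm:one-round} with $q=\log(n/\delta)\ge2$. Conditionally on the past, with probability at least
$1-\delta/n$, the round preserves all costs up to a factor $1\pm\eta(n)$, where
\[
  \eta(n):=C_p\sqrt{k^\gamma\log^{p+4}(n/\delta)/n}.
\]

\emph{Total error.} For each $j\ge0$, at most one round starts with $N(4/3)^j<n\le N(4/3)^{j+1}$. So the failure
probabilities of the rounds sum to at most $\sum_j(3/4)^j\delta/N\le\delta/2$. For $n\ge N$ we have
$\log(n/\delta)\le\log(N/\delta)\,(1+\log(n/N))$, and hence $\eta(n)\le C_p(N/n)^{1/4}\eta(N)$. The errors
therefore sum to at most
\[
  C_p\,\eta(N)\sum_{j\ge0}(3/4)^{j/4}\le C_p\,\eps\sqrt{\frac{\log^{p+4}C'}{C'}}\le\frac\eps2
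\]
once $C'$ is large enough. The product of the factors $1\pm\eta(n)$ then lies between $1-\eps/2$ and
$e^{\eps/2}\le1+\eps$.
\end{proof}

\appendix
\section{Estimating the scores}\label{sec:scores}

This appendix affects only the running time. The method is the standard one for leverage scores
\cite{SS11,CLM15,CMM17}. We include it to account for the computation of $\lambda$. It uses three published facts.
\begin{enumerate}
\item[(a)] Given $B\in\R^{m\times d}$, a sparse embedding produces in time $\tilde O(\nnz(B)+d^2)$ a matrix $\tilde B$
with $\tilde O(d)$ rows such that $0.99\,B^\top B\preceq\tilde B^\top\tilde B\preceq1.01\,B^\top B$ with probability
$1-\delta/2$ \cite{Coh16}.
\item[(b)] The characteristic polynomial, a basis of the kernel, and the inverse (when it exists) of a $d\times d$
matrix can be computed in $\tilde O(d^\omega)$ operations \cite{KG85}, \cite[Chapter 16]{BCS97}. The same then holds
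for the pseudoinverse of a symmetric matrix.
\item[(c)] A normalized Gaussian matrix with $O(\log(2m/\delta))$ rows preserves the squared norms of $m$ fixed
vectors up to a factor $1\pm0.01$ with probability $1-\delta/2$ \cite{JL84}.
\end{enumerate}

\begin{Lemma}\label{lem:scores}
Let $B\in\R^{m\times d}$ have no zero rows. In time $\tilde O(\nnz(B)+d^\omega)$ we can compute numbers that, with
probability at least $1-\delta$, satisfy $\tilde\tau_i\in[\tau_i,2\tau_i]$ for all $i$.
\end{Lemma}
\begin{proof}
Compute $\tilde G=\tilde B^\top\tilde B$ by (a). Choose an integer $h=O(\log 2d)$ with $d^{1/h}\le1.01$, and let
$\nu_1\ge\dots\ge\nu_d\ge0$ be the eigenvalues of $\tilde G^h$. By (b) we can compute their elementary symmetric
polynomials $e_0,\dots,e_d$. These satisfy
\[
  \nu_je_{j-1}/d\le e_j\le d\,\nu_je_{j-1},
\]
because every set of $j-1$ indices misses one of $1,\dots,j$, and every set of $j$ indices contains one that is at
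least $j$. So $(e_j/e_{j-1})^{1/h}$, read as $0$ when $e_j=0$, is within a factor $1.01$ of the $j$th eigenvalue of
$\tilde G$. This yields $\tilde\lambda=(1\pm0.03)\lambda$, and $\tilde M=\tilde G+\tilde\lambda I$ satisfies
$0.97M\preceq\tilde M\preceq1.03M$.

Let $R$ be $\tilde B$ stacked on $\tilde\lambda^{1/2}I$, so that
$\norm{R\tilde M^-b_i}_2^2=b_i^\top\tilde M^-b_i=(1\pm0.04)\tau_i$. With $\Omega$ as in (c), form
$\Omega R\tilde M^-$ once and output $\tilde\tau_i=\frac32\norm{\Omega R\tilde M^-b_i}_2^2$. These last products take
time $\tilde O(\nnz(B))$.
\end{proof}

\end{document}
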